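\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}

\title{Generators, relations, and higher syzygies for the ordered configuration space of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inserting particles at the $k$ leaves of a graph makes the homology of its ordered configuration spaces a module over the category FI$_{k,o}$. Wawrykow showed that for a star graph the first homology is finitely generated, and that it is finitely presented exactly when $k\ge4$. We determine the finiteness properties of these modules for every graph and in every homological degree. For $i\ge2$, the $i^{\text{th}}$ homology is finitely generated only when it vanishes. The first homology is of type $\FP_m$ if and only if $m<\kappa$, where $\kappa$ is an elementary leaf-counting invariant, and we find the best possible bound on its generation degree for each $k$. For star graphs we identify all syzygies with the homology of chessboard complexes. The same groups are summands of the homology of ordered configuration spaces of complete bipartite graphs. This disproves the conjecture that ordered configuration spaces of graphs have torsion-free homology.
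\end{abstract}

\section{Introduction}

The \emph{ordered configuration space} of $n$ particles in a graph $\Gamma$ is
\[
F_n(\Gamma):=\{(x_1,\dots,x_n)\in\Gamma^n\mid x_i\ne x_j\text{ for }i\ne j\}.
\]
Its unordered quotient has a well developed homology theory; see, for example, \cite{KP,ADK20,ADK22}. Much less is known when the particles keep their labels. Chettih--L\"utgehetmann \cite{CL} found generators for the first homology, and for all the homology of trees with loops. Hainaut--Knudsen--Wawrykow \cite{HKW} computed the asymptotics of the Betti numbers. In this paper we ask when all homology classes, and all relations among them, come from a bounded number of particles.

Unless we say otherwise, a graph is finite and connected and has no bivalent vertices. It has $k\ge1$ leaves and at least one \emph{essential} vertex, that is, a vertex of valence at least $3$. Homology has integer coefficients.

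\subsection{Stability at the Leaves}

Church--Ellenberg--Farb \cite{CEF} proved that the homology of the ordered configuration spaces of an open manifold is a finitely generated FI-module. For unordered configurations in a graph, An--Drummond-Cole--Knudsen \cite{ADK20} proved finite generation over the polynomial ring on the edges. Labeled particles can be inserted at leaves, and this makes $H_i(F_\bullet(\Gamma))$ a module over the category FI$_{k,o}$ of Wawrykow \cite{Waw}. This category is not Noetherian, so finite generation, finite presentation, and the higher finiteness properties $\FP_m$ are separate questions.

For the star graph $\Gamma_k$, Wawrykow proved that $H_1(F_\bullet(\Gamma_k))$ is generated in degree $4$, $3$, or $2$ according as $k=3$, $k=4$, or $k\ge5$. He also proved that it is finitely presented if and only if $k\ge4$ \cite[Theorems 1.1--1.3]{Waw}. We extend these theorems to all graphs by means of one invariant.

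\begin{defn}
A \emph{branch} of $\Gamma$ is a component of $\Gamma-v$, for some essential vertex $v$, that is not a single edge ending in a leaf. If $\Gamma$ is not a star, let $\kappa(\Gamma)$ be the least number of leaves of $\Gamma$ in a branch. Stars have no branches, and we set $\kappa(\Gamma_k):=k-2$.
\end{defn}

Removing the neighbor of a leaf shows that $\kappa(\Gamma)\le k-1$. We have $\kappa(\Gamma)\ge1$ if and only if no vertex cuts off a part of $\Gamma$ without leaves.

\begin{thm}\label{thm:gen}
Let $\Gamma$ be a graph with $k$ leaves and $s$ essential vertices.
\begin{enumerate}
\item The FI$_{k,o}$-module $H_i(F_\bullet(\Gamma))$ is generated in degree $0$ for $i=0$, is not finitely generated for $2\le i\le s$, and vanishes for $i>s$.
\item The module $H_1(F_\bullet(\Gamma))$ is finitely generated if and only if $\kappa(\Gamma)\ge1$. In that case it is generated in degree at most $3$ for $k=2$, at most $4$ for $k=3$, at most $3$ for $k=4$, and at most $2$ for $k\ge5$. For each $k\ge2$ the bound is attained by some graph.
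\end{enumerate}
\end{thm}

So the generation degree of the star with $k$ leaves bounds that of every graph with $k$ leaves for which a bound exists, whatever its valences and its first Betti number. The growth rates in \cite{HKW} already rule out finite generation in some of the cases in (1). One might hope to repair (1) by also parking particles on internal edges, as in \cite{ADK20}. Proposition \ref{prop:theta} shows that this cannot work in general.

The same invariant governs relations, relations among relations, and so on.

\begin{thm}\label{thm:fp}
For every graph $\Gamma$ and every $m\ge0$, the module $H_1(F_\bullet(\Gamma))$ is of type $\FP_m$ if and only if $m<\kappa(\Gamma)$. In particular, it is finitely presented if and only if $\kappa(\Gamma)\ge2$, and $\Gamma_3$ is the only tree for which it is not finitely presented.
\end{thm}

For stars we can say exactly what the syzygies are. The \emph{chessboard complex} $M_{n,k}$ is the simplicial complex of matchings in the complete bipartite graph $K_{n,k}$. Let $\Tor_p$ denote the $p^{\text{th}}$ derived functor of the indecomposables of an FI$_{k,o}$-module, so that $\Tor_0$ records generators and $\Tor_1$ records relations.

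\begin{thm}\label{thm:star}
For $k\ge3$ and $p,n\ge0$ there is an equivariant isomorphism
\[
\Tor_p\big(H_1(F_\bullet(\Gamma_k))\big)_n\cong\widetilde H_{p+1}(M_{n,k}).
\]
For $p\le k-3$ this group is nonzero exactly when $p+2\le n\le\max\{p+2,\,3p+7-k\}$. For $p=k-2$ it is nonzero exactly when $n>k$, and for $p>k-2$ it is zero.
\end{thm}

The complex $M_{n,k}$ is the nerve of the cover used in \cite{Waw}, where its first two homology groups are related to generators and relations and a link with longer resolutions is suggested. Taking $p=1$ shows that the bounds $6,5,4,3$ obtained there for the degrees of the relations, when $k=4,5,6$ and $k\ge7$, are all sharp. For $k=5$ this is contrary to what the mod $2$ computation in \cite{Waw} suggests, because the relations in degree $5$ form the group $\widetilde H_2(M_{5,5})\cong\Z/3$.

\subsection{Torsion}

A folklore conjecture asserts that $H_*(F_n(\Gamma))$ is torsion-free for every graph, with or without leaves \cite[Conjecture 1.7]{HKW}. It holds for trees with loops \cite{CL}. An \cite{An} recently found torsion of every order in the unordered case, using complete bipartite graphs, and notes that none is known in the ordered case. The syzygies of the star provide some.

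\begin{thm}\label{thm:torsion}
For $n,k\ge1$, the group $\widetilde H_{q-1}(M_{n,k})$ is a direct summand of $H_q(F_n(K_{2n,k}))$. In particular, $H_3(F_5(K_{10,5}))$ has a summand $\Z/3$. Moreover, every finite abelian group of odd order is a summand of $H_q(F_n(\Gamma))$ for some $q$, some $n$, and some connected graph $\Gamma$.
\end{thm}

We do not know whether $2$-torsion occurs.

\subsection{Structure of the Paper}

Section \ref{sec:alg} sets up the algebra, and Section \ref{sec:model} recalls a chain model for $F_n(\Gamma)$. The Koszul complex, the exact sequence of a star, and the spectral sequence used there all appear in \cite{HKW}, with unordered precursors in the work of An--Drummond-Cole--Knudsen. We prove Theorem \ref{thm:star} in Section \ref{sec:star}, Theorem \ref{thm:gen} in Section \ref{sec:gen}, and Theorem \ref{thm:fp} in Section \ref{sec:fp}. In Section \ref{sec:glue} we prove Theorem \ref{thm:torsion} and discuss particles on internal edges.

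\section{FI$_{k,o}$ and Chessboard Complexes}\label{sec:alg}

An \emph{FB-module} $U$ assigns an abelian group $U(T)$ to each finite set $T$ of particles, functorially in bijections. Its part of \emph{degree} $n$ is $U_n:=U([n])$, which we always assume to be finitely generated. We call $U$ \emph{bounded} if $U_n=0$ for large $n$. The tensor product is
\[
(U\otimes U')(T)=\bigoplus_{T=T_1\sqcup T_2}U(T_1)\otimes U'(T_2).
\]
Let $V$ be the FB-module $\Z$ in degree $1$. Let $A=\bigoplus_nV^{\otimes n}$ be the tensor algebra on $V$, so that the linear orders on $T$ are a basis of $A(T)$. Let $S$ be its commutative quotient, so that $S(T)=\Z$. Reversing orders identifies $A$ with its opposite, and we do not distinguish left from right modules.

An FI$_{k,o}$-module is the same as a module over $\cA:=A^{\otimes k}$ \cite[Section 2]{Waw}. Concretely, each leaf $j$ has a natural insertion operator $\iota_j(a)\colon U(T)\to U(T\sqcup\{a\})$, and the operators of different leaves commute. We regard $S$ as the module on which every insertion is the identity of $\Z$. A module is \emph{free} if it is a direct sum of representable modules $V^{\otimes n}\otimes\cA$. It is of \emph{type} $\FP_m$ if it has a free resolution $P_\bullet$ with $P_0,\dots,P_m$ finitely generated. Thus $\FP_0$ means finitely generated and $\FP_1$ means finitely presented.

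The \emph{Koszul complex} of $U$ is $K(U):=U\otimes(\Z\oplus V)^{\otimes k}$, with each $V$ in homological degree $1$. Explicitly,
\[
K_p(U)(T)=\bigoplus_\sigma U(T\setminus\sigma),
\]
where $\sigma$ runs over the matchings of $p$ particles of $T$ with $p$ leaves, and $T\setminus\sigma$ is the set of unmatched particles. The differential deletes a pair $(a,j)$ from $\sigma$ and applies $\iota_j(a)$, with the usual signs. The functor $K$ is exact. Since $A\otimes V\to A$ is injective with cokernel $\Z$, the complex $K(\cA)$ resolves $\Z$. Hence
\[
\Tor_p(U):=\Tor_p^{\cA}(U,\Z)=H_p(K(U)).
\]
We also use the resolution of bimodules
\begin{equation}\label{eq:bimod}
0\to A\otimes V\otimes A\to A\otimes A\to A\to0,\qquad x\otimes a\otimes y\mapsto xa\otimes y-x\otimes ay.
\end{equation}
It shows that if $U$ is torsion-free as an abelian group, then $\Tor^{A^{\otimes d}}_*(U,U')$ is the homology of the \emph{two-sided Koszul complex} $U\otimes(\Z\oplus V)^{\otimes d}\otimes U'$.

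\begin{lem}\label{lem:tor}
Let $t_p$ be the supremum of the degrees in which one of $\Tor_0(U),\dots,\Tor_p(U)$ is nonzero. Then $U$ has a free resolution with each $P_p$ generated in degree at most $t_p$, and finitely generated if $t_p<\infty$. In any free resolution, $P_p$ has a generator in every degree in which $\Tor_p(U)\ne0$. In particular, $U$ is of type $\FP_m$ if and only if $\Tor_p(U)$ is bounded for all $p\le m$.
\end{lem}

\begin{proof}
By induction on degree, lifts of generators of $\Tor_0(U)$ generate $U$. Let $U'$ be the kernel of the resulting surjection $P_0\to U$. Then $\Tor_p(U')\cong\Tor_{p+1}(U)$ for $p\ge1$, and $0\to\Tor_1(U)\to\Tor_0(U')\to\Tor_0(P_0)$ is exact. Iterating gives the resolution. The second claim holds because $\Tor_p(U)$ is a subquotient of $\Tor_0(P_p)$.
\end{proof}

It follows that type $\FP_m$ is preserved by extensions, and that a module resolved by modules of type $\FP_m$ is of type $\FP_m$. By the K\"unneth theorem, the property also passes to tensor products of torsion-free modules over disjoint sets of leaves.

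We need the following theorem. It completes work of Bj\"orner--Lov\'asz--Vre\'cica--\v Zivaljevi\'c, Friedman--Hanlon, and Shareshian--Wachs \cite{BLVZ,FH,SW}.

\begin{thm}[Jonsson {\cite[Theorem 3]{Jon}}]\label{thm:chess}
For $1\le a\le b$, the group $\widetilde H_d(M_{a,b})$ is nonzero if and only if either $(a+b-4)/3\le d\le a-2$, or $d=a-1$ and $b>a$.
\end{thm}

We also use the computation $\widetilde H_2(M_{5,5})\cong\Z/3$ from \cite{SW}, for which \cite{Jon} gives a computer-free proof.

\begin{prop}\label{prop:S}
We have $\Tor_p(S)_n=\widetilde H_{p-1}(M_{n,k})$. The module $S$ is of type $\FP_{k-1}$ but not $\FP_k$.
\end{prop}

\begin{proof}
The complex $K(S)_n$ is the augmented chain complex of $M_{n,k}$, shifted by one. Now apply Theorem \ref{thm:chess} and Lemma \ref{lem:tor}.
\end{proof}

This parallels Brown's theorem \cite{Bro} that the Houghton group on $k$ rays is of type $\FP_{k-1}$ but not $\FP_k$.

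A partition $\pi$ of the leaves into $r$ blocks gives a surjection $\cA\to S^{\otimes r}$. A \emph{$\pi$-module} is an $\cA$-module on which the action factors through this surjection. We call a module \emph{$c$-tame} if it has a finite filtration in which each quotient is a finitely generated $\pi$-module for some $\pi$ whose blocks all have at least $c$ elements.

\begin{lem}\label{lem:tame}
Let $c\ge1$. Submodules, quotients, and extensions of $c$-tame modules are $c$-tame, and $c$-tame modules are of type $\FP_{c-1}$.
\end{lem}

\begin{proof}
Modules over $S^{\otimes r}$ are FI$_r$-modules, and the finitely generated ones are Noetherian \cite[Section 7.1]{SS}. This gives the closure properties. It also shows that a finitely generated $\pi$-module has a resolution by finitely generated free $S^{\otimes r}$-modules. These are of type $\FP_{c-1}$ over $\cA$, by Proposition \ref{prop:S} applied to each block.
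\end{proof}

\section{A Chain Model for $F_n(\Gamma)$}\label{sec:model}

In this section graphs may be disconnected or have no leaves. Assign to each edge $e\in E$ a copy of $A$, which lists the particles on $e$ in order. For a half-edge $h$, let $h[a]$ be the operator on $A^{\otimes E}$ that adds the particle $a$ at the corresponding end of the corresponding edge. The operators of different half-edges commute. For an essential vertex $v$ of valence $d(v)$, let $L_v$ be the group of integer combinations of half-edges at $v$ whose coefficients sum to zero. Set
\[
D_i(\Gamma):=\bigoplus_{|W|=i}\ \bigotimes_{w\in W}(L_w\otimes V)\otimes A^{\otimes E},
\]
where $W$ runs over sets of essential vertices. The differential replaces a factor $\sum c_hh\otimes a$ by the operator $\sum c_hh[a]$, with Koszul signs. A leaf acts by adding a particle at its end of its edge, and $D(\Gamma)$ is a complex of free $\cA$-modules.

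\begin{thm}[\'Swi\k{a}tkowski \cite{Swi}, L\"utgehetmann \cite{Lut}; see {\cite[Section 3]{HKW}}]
There is an isomorphism of FI$_{k,o}$-modules $H_i(D(\Gamma))\cong H_i(F_\bullet(\Gamma))$.
\end{thm}

Indeed, L\"utgehetmann's cube complex is an equivariant deformation retract of $F_n(\Gamma)$, and its inclusion commutes with insertions up to sliding particles along edges. Its cellular chains are described as above, except that single half-edges are allowed and a particle may rest at a vertex. The subcomplex $D(\Gamma)$ has acyclic quotient, as one sees one vertex at a time.

Recall that $H_0(F_\bullet(C))$ is $A$ if $C$ is an interval, and is $S$ if $C$ is connected with an essential vertex \cite[Section 3]{HKW}. From now on we write
\[
\cH(\Gamma):=H_1(F_\bullet(\Gamma)),\qquad N_v:=H_0(F_\bullet(\Gamma-v)).
\]
We view $\Gamma-v$ as a graph by adding a new leaf, called a \emph{stub}, for each half-edge at $v$. The summands with $v\notin W$ form the subcomplex $D(\Gamma-v)$ of $D(\Gamma)$. For connected $\Gamma$ this gives an exact sequence
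\begin{equation}\label{eq:explode}
\cH(\Gamma-v)\to\cH(\Gamma)\xrightarrow{\ \Phi_v\ }L_v\otimes V\otimes N_v\to N_v\to S\to0.
\end{equation}
For a star it reads
\begin{equation}\label{eq:star}
0\to\cH(\Gamma_k)\to L_v\otimes V\otimes\cA\to\cA\to S\to0.
\end{equation}

Next we cut a graph $G$ into stars. An edge is \emph{internal} if it does not end in a leaf. Replacing the copy of $A$ on each internal edge by its resolution \eqref{eq:bimod} gives a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{p,q}=\bigoplus_{|E'|=p}V^{\otimes E'}\otimes H_q\Big(\bigotimes_vD(\Gamma_{d(v)})\Big)\Longrightarrow H_{p+q}(F_\bullet(G)),
\end{equation}
where $E'$ runs over sets of internal edges and $v$ over essential vertices. Let $G^\circ$ be the graph formed by the essential vertices and the internal edges. The bottom row $Y:=E^1_{*,0}$, evaluated on $T$, is the subcomplex of the cellular chains of $(G^\circ)^T$ spanned by the cells in which no edge is used twice. A leaf acts on $Y$ by placing a particle at the adjacent vertex. This is the model with sinks from \cite{CL}.

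If $G$ has no loops, then combining a cycle in a small star around $v$ with stationary particles outside that star gives a map
\[
\cH(\Gamma_{d(v)})\otimes_{A^{\otimes d(v)}}N_v\to\cH(G).
\]
Let $\St_v$ be its image, and let $\St:=\sum_v\St_v$. For an internal edge $e$, let $\eta_e\in H_1(Y)_2$ be the class of the boundary of the missing square $e\times e$. Let $Y_e\subseteq H_1(Y)$ be the submodule spanned by the relabelings of $\eta_e$ with further particles at arbitrary vertices. We write $G-e$ for $G$ minus the midpoint of $e$. The next lemma is a module version of the description of first homology in \cite{CL}.

\begin{lem}\label{lem:filt}
Suppose that $G$ has no loops and that each of its components has an essential vertex. Then $\cH(G)/\St\cong H_1(Y)$ and $H_1(Y)/\sum_eY_e\cong H_1((G^\circ)^\bullet)$. Two leaves act identically
\begin{enumerate}
\item on $\St_v$, if they lie in the same component of $G-v$;
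\item on $Y_e$, if they lie in the same component of $G-e$;
\item on $H_1((G^\circ)^\bullet)$, if they lie in the same component of $G$.
\end{enumerate}
If every component of $G-e$ contains a leaf, then $\eta_e$ generates $Y_e$.
\end{lem}

\begin{proof}
The first isomorphism is the exact sequence $E^1_{0,1}\to\cH(G)\to E^2_{1,0}\to0$. The complex $Y$ contains the $1$-skeleton of $(G^\circ)^T$, and the missing $2$-cells are the products of some $e\times e$ with vertices. This gives the second isomorphism.

Claim (1) holds because the two leaves act identically on $N_v$, and (3) is clear. For an internal edge $f\ne e$, the chain $\partial(e\times e)\times f$ lies in $Y$. So in $Y_e$ an additional particle may be moved across any internal edge other than $e$. This proves (2) and the last claim.
\end{proof}

\section{Syzygies for Star Graphs}\label{sec:star}

The sequence \eqref{eq:star} exhibits $\cH(\Gamma_k)$ as a second syzygy of $S$, so its homological algebra is that of the chessboard complexes.

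\begin{proof}[Proof of Theorem \ref{thm:star}]
The two middle terms of \eqref{eq:star} are free on generators of degree at most $1$, so their Koszul complexes are acyclic in each degree $n\ge2$. Since $K$ is exact, for these $n$ we get
\[
\Tor_p(\cH(\Gamma_k))_n\cong\Tor_{p+2}(S)_n=\widetilde H_{p+1}(M_{n,k}).
\]
For $n\le1$ the outer groups both vanish, because $F_n(\Gamma_k)$ is contractible and $\dim M_{n,k}\le0$.

Now apply Theorem \ref{thm:chess} with $d=p+1$ and $\{a,b\}=\{n,k\}$. If $p\le k-3$, its first alternative says that $p+3\le n\le3p+7-k$, and its second says that $n=p+2$. If $p=k-2$, the first alternative is impossible and the second says that $n>k$. If $p>k-2$, neither is possible.
\end{proof}

By Lemma \ref{lem:tor}, the module $\cH(\Gamma_k)$ is of type $\FP_{k-3}$ but not $\FP_{k-2}$. This is Theorem \ref{thm:fp} for stars.

\section{Representation Stability for $H_i(F_\bullet(\Gamma))$}\label{sec:gen}

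We begin with the negative halves of Theorems \ref{thm:gen} and \ref{thm:fp}. As in \cite{ADK22}, we detect products of star classes by removing vertices that separate their legs.

\begin{prop}\label{prop:neg}
Let $\Gamma$ have $s$ essential vertices.
\begin{enumerate}
\item If $\Gamma$ is not a star, then $\Tor_{\kappa(\Gamma)}(\cH(\Gamma))$ is unbounded.
\item If $2\le i\le s$, then $\Tor_0(H_i(F_\bullet(\Gamma)))$ is unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose a set $W$ of $i$ essential vertices and, for each $w\in W$, a component $C_w$ of $\Gamma-W$.

In case (1), let $i=1$ and $W=\{v\}$, where $\Gamma-v$ has a branch $C_v$ with $\kappa(\Gamma)$ leaves. Since $\kappa(\Gamma)<k$, this is not the only component of $\Gamma-v$. In case (2), let $W$ span a connected subgraph, and let $C_w$ be an open edge from $w$ to another vertex of $W$. In both cases we can choose distinct half-edges $h_{w,1},h_{w,2},h_{w,3}$ at $w$ such that $h_{w,2}$ lies in $C_w$ and $h_{w,3}$ does not. Let $C$ be one of the $C_w$, let $I$ be the set of leaves of $\Gamma$ in $C$, and put $c=|I|$. Then $c=\kappa(\Gamma)$ in case (1) and $c=0$ in case (2). No $C_w$ contains a leaf outside $I$.

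For each $w$ take two particles $a_w,b_w$. Suppressing the subscript $w$ and reading indices modulo $3$, set
\[
z_w:=\sum_{t=1}^3\Big(\big((h_t-h_{t+1})\otimes a\big)\,h_{t+2}[b]+\big((h_t-h_{t+1})\otimes b\big)\,h_{t+2}[a]\Big).
\]
This is a cycle, the usual star class, and the coefficient of $h_1\otimes a$ in it is $h_3[b]-h_2[b]$. For a set $T$ of further particles, let $z_T\in H_i(F_\bullet(\Gamma))$ be the class obtained by applying $\prod_wz_w$ to a placement of $T$ on the edges of $C$. If $c\ge1$, then $C$ has an essential vertex, so its configuration spaces are connected. In that case $z_T$ does not depend on the placement, and $\iota_j(x)z_T=z_{T\sqcup\{x\}}$ for $j\in I$.

Define a functional $\lambda$ on $D_i(\Gamma)$ as follows. Project to the summand indexed by $W$, and take the coefficient of $\bigotimes_w(h_{w,1}\otimes a_w)$. Then add up the coefficients of the placements in which each $b_w$ lies in $C_w$ and all other particles lie in $C$. The differential at a vertex outside $W$ moves a particle within one component of $\Gamma-W$, so $\lambda$ vanishes on boundaries. We have $\lambda(z_T)=\pm1$. Also $\lambda$ vanishes on the image of $\iota_j(x)$ for $j\notin I$, because the inserted particle lies on an edge outside all the $C_w$.

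Let $|T|>c$. By Theorem \ref{thm:chess}, there is a nonzero top-dimensional cycle $\sum_\sigma c_\sigma\sigma$ in the chessboard complex on $T$ and $I$. If $c=0$, we take the empty matching. The element whose $\sigma$-component is $c_\sigma z_{T\setminus\sigma}$ is a cycle in $K_c(H_i(F_\bullet(\Gamma)))$, of degree $|T|+2i$.

Fix $\sigma_0$ with $c_{\sigma_0}\ne0$. Applying $\lambda$ to the $\sigma_0$-component of this cycle gives $\pm c_{\sigma_0}$. On the other hand, $\sigma_0$ uses every leaf of $I$. So the $\sigma_0$-component of a Koszul boundary is a sum of insertions at leaves outside $I$, and $\lambda$ kills it. Thus $\Tor_c$ is nonzero in all large degrees.
\end{proof}

For the positive half of Theorem \ref{thm:gen} we study $\overline D(\Gamma):=D(\Gamma)\otimes_{\cA}\Z$. This is the complex obtained by setting to zero every term with a particle on an edge that ends in a leaf. We have $H_0(\overline D(\Gamma))=S\otimes_{\cA}\Z=\Z$, in degree $0$.

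\begin{lem}\label{lem:rel}
If $\kappa(\Gamma)\ge1$, then $H_1(\overline D(\Gamma))_n=0$ for $n\ge3$.
\end{lem}

\begin{proof}
We induct on the number of essential vertices. A loop would be a branch without leaves, so there are no loops. Choose a vertex $w$ with a half-edge $h_0$ leading to a leaf, and let $t$ be the number of internal edges at $w$. Let $\Gamma'$ be the union of the branches in $\Gamma-w$, with its $t$ stubs. It is empty if $\Gamma$ is a star.

Each component $C$ of $\Gamma'$ contains an essential vertex and a leaf of $\Gamma$. Moreover $\kappa(C)\ge1$. Indeed, a component of $C-v$ either contains a stub or is a component of $\Gamma-v$, and in both cases it contains a leaf of $C$.

Write $\overline D(\Gamma)=D''\otimes_{A^{\otimes t}}D'$. Here $D'$ is $D(\Gamma')$ with the leaves of $\Gamma$, but not the stubs, set to zero. It is a complex of free $A^{\otimes t}$-modules with $H_0(D')=\Z$, in degree $0$. The other factor is
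\[
D''=\big(L_w\otimes V\otimes A^{\otimes t}\to A^{\otimes t}\big).
\]
In the basis $h-h_0$ of $L_w$, the complex $D''$ is the direct sum of $K_1(A^{\otimes t})\to K_0(A^{\otimes t})$ and a free module generated in degree $1$, placed in homological degree $1$. Since $K(A^{\otimes t})$ resolves $\Z$, we find that $H_0(D'')=\Z$ and that $H_1(D'')$ is generated in degree at most $2$.

Tensoring the triangle $H_1(D'')[1]\to D''\to\Z$ with $D'$ gives an exact sequence
\[
H_1(D'')\otimes_{A^{\otimes t}}\Z\to H_1(\overline D(\Gamma))\to H_1(\overline D(\Gamma')).
\]
The left term vanishes in degrees $n\ge3$. By the K\"unneth theorem, the right term is the sum of the $H_1(\overline D(C))$ over the components $C$ of $\Gamma'$. These vanish in degrees $n\ge3$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We have $H_0(F_\bullet(\Gamma))=S$, and $D_i(\Gamma)=0$ for $i>s$. Proposition \ref{prop:neg} gives the rest of (1), as well as the failure of finite generation when $\kappa(\Gamma)=0$.

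Suppose $\kappa(\Gamma)\ge1$, so that $k\ge2$. Since $D(\Gamma)$ is free, the total complex of $K(D(\Gamma))$ is quasi-isomorphic to $\overline D(\Gamma)$. The spectral sequence $\Tor_p(H_q(F_\bullet(\Gamma)))\Rightarrow H_{p+q}(\overline D(\Gamma))$ and Proposition \ref{prop:S} give the exact sequence
\[
H_2(\overline D(\Gamma))_n\to\widetilde H_1(M_{n,k})\to\Tor_0(\cH(\Gamma))_n\to H_1(\overline D(\Gamma))_n.
\]
By Lemma \ref{lem:rel}, for $n\ge3$ we obtain
\begin{equation}\label{eq:coker}
\Tor_0(\cH(\Gamma))_n\cong\operatorname{coker}\big(H_2(\overline D(\Gamma))_n\to\widetilde H_1(M_{n,k})\big).
\end{equation}
If $k\ge3$, then $\widetilde H_1(M_{n,k})=0$ for $n>\max\{2,7-k\}$. This is the stated bound, and $\Gamma_k$ attains it by Theorem \ref{thm:star}.

Now let $k=2$. The two leaves are adjacent to different vertices, since otherwise there would be a branch without leaves. Choose disjoint small stars $X_1,X_2$ around these vertices, with $X_j$ containing the leaf $j$. Let $K^j$ be the Koszul complex for the leaf $j$ alone. The edge map
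\[
H_1\big(K^j(D(X_j))\big)\to H_1(K^j(S))=\widetilde H_0(M_{\bullet,1})
\]
is onto. Using the product $K^1(D(X_1))\otimes K^2(D(X_2))\to K(D(\Gamma))$, we see that the image in \eqref{eq:coker} contains every $4$-cycle of the graph $M_{n,2}$.

For $n\ge4$ the $4$-cycles span $\widetilde H_1(M_{n,2})$. To see this, note that $M_{n,2}$ is $K_{n,n}$ minus a perfect matching, so a chordless cycle is either a $4$-cycle or a hexagon $M_{3,2}$. Such a hexagon lies in a copy of $M_{4,2}$, which is the $1$-skeleton of a cube, and so is a sum of $4$-cycles. This proves the bound $3$.

Finally, let $\Gamma$ be a circle with pendant edges at two distinct points. In degree $3$, the terms of $\overline D(\Gamma)$ have ranks $24$, $72$, and $48$. Since $H_0$ and $H_1$ vanish in this degree, so does $H_2$. By \eqref{eq:coker}, we get $\Tor_0(\cH(\Gamma))_3\cong\widetilde H_1(M_{3,2})\cong\Z$, so the bound is attained.
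\end{proof}

\section{Finite Presentability and Higher Finiteness}\label{sec:fp}

Throughout this section $\Gamma$ is not a star and $\kappa:=\kappa(\Gamma)\ge1$. In particular $\Gamma$ has no loops, and each branch has an essential vertex. We show that $\cH:=\cH(\Gamma)$ is of type $\FP_{\kappa-1}$. Let $Z_v$ be the image of $\Phi_v$ in \eqref{eq:explode}, and consider
\[
\Phi=(\Phi_v)_v\colon\cH\to Z:=\bigoplus_vZ_v.
\]
We treat the target, the kernel, and the image of $\Phi$ in turn. Note that $\Phi_v(\St_w)=0$ for $w\ne v$. If $v$ is adjacent to $\ell$ leaves and $\Gamma-v$ has $r$ branches, then $r\ge1$ and
\[
N_v=A^{\otimes\ell}\otimes S^{\otimes r}.
\]

An internal edge $e=vw$ is a \emph{bridge} if $\Gamma-e$ is disconnected. The two sides of a bridge have the same leaves as a branch at $v$ and a branch at $w$, so each side has at least $\kappa$ leaves. We also have $H_1((\Gamma^\circ)^\bullet)=H_1(\Gamma)\otimes V\otimes S$. Therefore Lemma \ref{lem:filt} shows that
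\begin{equation}\label{eq:tame}
H_1(Y)\text{ is $\kappa$-tame},\qquad H_1(Y)\Big/\sum_{e\text{ a bridge}}Y_e\ \text{ is $k$-tame}.
\end{equation}

\begin{prop}\label{prop:Z}
Each $Z_v$ is of type $\FP_{\kappa-1}$.
\end{prop}

\begin{proof}
The algebra $N_v$ is a quotient of $\cA$. It is of type $\FP_{\kappa-1}$ as an $\cA$-module, by Proposition \ref{prop:S} applied to each branch. So it suffices to show that $Z_v$ is of type $\FP_\infty$ over $N_v$. By \eqref{eq:explode} and Schanuel's lemma, it is enough to show this for $S$.

The two-sided Koszul complex $A^{\otimes\ell}\otimes(\Z\oplus V)^{\otimes\ell}\otimes S$ is a finite resolution of $S$ by finitely generated free modules over $A^{\otimes\ell}\otimes S$. In turn, $A^{\otimes\ell}\otimes S$ is of type $\FP_\infty$ over $A^{\otimes\ell}\otimes S^{\otimes r}$, because $r\ge1$ and $S^{\otimes r}$ is Noetherian.
\end{proof}

\begin{prop}\label{prop:ker}
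The kernel of $\Phi$ is $\kappa$-tame.
\end{prop}

\begin{proof}
The quotient $\ker\Phi/(\St\cap\ker\Phi)$ embeds in $H_1(Y)$, so it is $\kappa$-tame by \eqref{eq:tame}. Moreover,
\[
\St\cap\ker\Phi=\sum_vR_v,\qquad R_v:=\St_v\cap\ker\Phi_v.
\]
It remains to show that each $R_v$ is $\kappa$-tame. Put $d=d(v)$. If $\ell=0$, then $\St_v$ is a finitely generated module over $N_v=S^{\otimes r}$, because $\cH(\Gamma_d)$ is finitely generated. So $\St_v$ and $R_v$ are $\kappa$-tame. Assume from now on that $\ell\ge1$.

The composite $\cH(\Gamma_d)\otimes_{A^{\otimes d}}N_v\to\cH\to L_v\otimes V\otimes N_v$ is the first map of \eqref{eq:star} tensored with $N_v$. Hence $R_v$ is a quotient of
\[
\Tor_2^{A^{\otimes d}}(S,N_v)=\Tor_2^{A^{\otimes(d-\ell)}}(S,S^{\otimes r})=H_2\big(S\otimes(\Z\oplus V)^{\otimes(d-\ell)}\otimes S^{\otimes r}\big).
\]
The leaves adjacent to $v$ act through the first factor $S$. So $R_v$ is a finitely generated $\pi$-module, where one block of $\pi$ consists of the leaves adjacent to $v$ and the others are the sets of leaves of the $r$ branches. Only the first block can have fewer than $\kappa$ elements. We enlarge it using the inclusion $R_v\subseteq\ker\Phi_v$.

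Let $G$ be the union of the branches in $\Gamma-v$, with its stubs. By \eqref{eq:explode}, $\ker\Phi_v$ is spanned by cycles in $G$ together with stationary particles in a star around $v$ that is disjoint from $G$. The configuration spaces of this star are connected, so these particles can be moved to any stub. Therefore the natural map $f\colon\cH(G)\to\ker\Phi_v$ is onto, and
\[
f\circ\iota_u=\iota_j\circ f\qquad\text{for every stub $u$ and every leaf $j$ adjacent to $v$.}
\]
The map $f$ also commutes with insertion at the leaves of $\Gamma$ that lie in $G$.

Lemma \ref{lem:filt} gives a finite filtration of $\cH(G)$ with the following property. For each quotient there is a set $x$ such that leaves of $G$ in the same component of $G-x$ act identically on that quotient. Here $x$ is an essential vertex of $G$, the midpoint of an internal edge of $G$, or empty. Apply $f$ to this filtration and intersect with $R_v$. The result is a finite filtration of $R_v$ by $\cA$-submodules, whose quotients are finitely generated $\pi$-modules.

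Consider the quotient corresponding to $x$. A leaf of $\Gamma$ in the component of $\Gamma-x$ containing $v$ is either adjacent to $v$ or joined to a stub in $G-x$. In both cases it acts on this quotient in the same way as the leaves adjacent to $v$. That component is a branch, a side of a bridge, or contains every leaf, so it has at least $\kappa$ leaves. Thus the quotient is a module for a coarsening of $\pi$ all of whose blocks have at least $\kappa$ elements.
\end{proof}

The cokernel of $\Phi$ will turn out to be of type $\FP_{\kappa-1}$, which by itself gives only $\FP_{\kappa-2}$ for the image. We gain the last step by lifting the contribution of each bridge to both of its endpoints.

\begin{prop}\label{prop:im}
The image of $\Phi$ is of type $\FP_{\kappa-1}$.
\end{prop}

\begin{proof}
Let $Q$ be the cokernel of $\Phi$. The image of $\Phi$ contains $\Phi(\St_v)=\Phi_v(\St)\subseteq Z_v$ for each $v$. So $Q$ is a quotient of $\bigoplus_vZ_v/\Phi_v(\St)$, and each summand here is a quotient of $\cH/\St=H_1(Y)$. By \eqref{eq:tame}, $Q$ is $\kappa$-tame. In view of Proposition \ref{prop:Z} and the exact sequences
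\[
\Tor_{p+1}(Z)\to\Tor_{p+1}(Q)\to\Tor_p(\operatorname{im}\Phi)\to\Tor_p(Z),
\]
it suffices to show that $\Tor_\kappa(Z)\to\Tor_\kappa(Q)$ has bounded cokernel.

Let $e=vw$ be a bridge. Applying Lemma \ref{lem:filt} to a small neighborhood of $e$, lift $\eta_e$ to a class $\tilde\eta_e\in\cH_2$ supported in that neighborhood. Then $\Phi_x(\tilde\eta_e)=0$ for $x\ne v,w$. Hence $\Phi_v(\tilde\eta_e)\in Z_v$ and $-\Phi_w(\tilde\eta_e)\in Z_w$ have the same image $q_e$ in $Q$.

Let $Q'\subseteq Q$ be generated by the $q_e$. Since $\eta_e$ generates $Y_e$, the module $Q/Q'$ is a quotient of a finite sum of copies of the second module in \eqref{eq:tame}. It is therefore $k$-tame. As $k>\kappa$, the module $\Tor_\kappa(Q/Q')$ is bounded. So $\Tor_\kappa(Q')\to\Tor_\kappa(Q)$ has bounded cokernel.

Let $I$ and $J$ be the sets of leaves on the $v$-side and the $w$-side of $e$. Write $\cA_I$ for $A^{\otimes I}$ and $S_I$ for $S$ as an $\cA_I$-module, and likewise for $J$. The algebra $\cA_J$ acts on $Z_v\subseteq L_v\otimes V\otimes N_v$ through $S_J$, and $\cA_I$ acts on $Z_w$ through $S_I$. So $\Phi_v(\tilde\eta_e)$, $-\Phi_w(\tilde\eta_e)$, and $q_e$ define maps
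\[
V^{\otimes2}\otimes\cA_I\otimes S_J\to Z_v,\qquad
V^{\otimes2}\otimes S_I\otimes\cA_J\to Z_w,\qquad
P_e:=V^{\otimes2}\otimes S_I\otimes S_J\to Q',
\]
and the first two are lifts of the third.

Since $|I|,|J|\ge\kappa$, the surjection $\bigoplus_eP_e\to Q'$ has $\kappa$-tame kernel. It therefore induces a map on $\Tor_\kappa$ with bounded cokernel. Finally, $\Tor_p(S_I)$ and $\Tor_p(S_J)$ are bounded for $p<\kappa$. By the K\"unneth theorem, in large degrees
\[
\Tor_\kappa(S_I\otimes S_J)=\big(\Tor_0(S_I)\otimes\Tor_\kappa(S_J)\big)\oplus\big(\Tor_\kappa(S_I)\otimes\Tor_0(S_J)\big).
\]
These two summands are the images of $\Tor_\kappa(\cA_I\otimes S_J)$ and $\Tor_\kappa(S_I\otimes\cA_J)$. So in large degrees every element of $\Tor_\kappa(Q)$ comes from $\bigoplus_e\Tor_\kappa(P_e)$, and hence from $\Tor_\kappa(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Stars were treated in Section \ref{sec:star}. For any other graph, $\cH$ is not of type $\FP_{\kappa(\Gamma)}$ by Proposition \ref{prop:neg}. If $\kappa(\Gamma)\ge1$, it is of type $\FP_{\kappa(\Gamma)-1}$ by Propositions \ref{prop:ker} and \ref{prop:im} and Lemma \ref{lem:tame}. Every branch of a tree has at least two leaves, which gives the last assertion.
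\end{proof}

\section{Gluing Stars}\label{sec:glue}

When stars are glued along their leaves, their syzygies become homology classes. We give two applications. In this section graphs need not have leaves and may have bivalent vertices.

\subsection{Torsion}

Let $B$ be a simple bipartite graph with parts $[n]$ and $P$ and without isolated vertices. Let $M(B)$ be its complex of matchings. Form a graph $\Gamma_B$ by replacing each $i\in[n]$ with two vertices $u_i,v_i$, both joined to all the neighbors of $i$.

\begin{prop}\label{prop:retract}
The group $\widetilde H_{q-1}(M(B))$ is a direct summand of $H_q(F_n(\Gamma_B))$. The same holds for the connected graph obtained by adding the edges $u_iu_{i+1}$.
\end{prop}

\begin{proof}
Let $G_i$ be the union of the paths $u_i\,p\,v_i$ over the neighbors $p$ of $i$. For $i\ne j$ we have $G_i\cap G_j\subseteq P$. Sending every vertex outside $G_i$ to $u_i$ defines a simplicial retraction $r_i\colon\Gamma_B\to G_i$, with or without the added edges. It satisfies $r_i^{-1}(p)=\{p\}$ for all $p\in P\cap G_i$.

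If $r_i(x_i)=r_j(x_j)$ with $i\ne j$, then this point is some $p\in P$, and so $x_i=p=x_j$. Thus $r_1\times\dots\times r_n$ retracts $F_n(\Gamma_B)$ onto
\[
X':=F_n(\Gamma_B)\cap(G_1\times\dots\times G_n).
\]

Give $G_i$ the cell structure with two vertices $u_i,v_i$ and one edge $e_{ip}$, with midpoint $p$, for each neighbor $p$. Let $X\subseteq X'$ be the union of the cubes of $\prod_iG_i$ in which no $p$ is used twice. In any other cube, the complement of $X'$ is a nonempty union of coordinate subspaces through the center. Projecting radially from the centers of these cubes, in order of decreasing dimension, deformation retracts $X'$ onto $X$.

The chain complex of $G_i$ is the direct sum of $\Z u_i$ and the subcomplex spanned by $v_i-u_i$ and the $e_{ip}$. The chain complex of $X$ splits accordingly, with one summand for each set $T\subseteq[n]$ of indices at which the second subcomplex is used. This summand has as a basis the matchings of the subgraph $B_T$ induced on $T\cup P$, and its differential deletes one edge at a time. Therefore
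\begin{equation}\label{eq:split}
H_q(X)\cong\bigoplus_{T\subseteq[n]}\widetilde H_{q-1}(M(B_T)).
\end{equation}
Taking $T=[n]$ proves the proposition.
\end{proof}

To obtain all odd torsion we use two results on the complex $\Ind(G)$ of independent sets of a graph $G$. Barmak \cite[Section 7]{Bar} proved that some iterated suspension of any finite complex is homotopy equivalent to $\Ind(G)$ for a graph $G$ of maximum valence at most $3$. Csorba \cite{Cso} proved that subdividing an edge of $G$ into four edges suspends $\Ind(G)$, up to homotopy. The comparison with $\Ind(G)$ below is a duality due to Kawamura \cite{Kaw}, whose short proof we include. Jonsson \cite{Jon2} also uses quotients by permutation groups to detect torsion in matching complexes.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
For $B=K_{n,k}$ we have $\Gamma_B=K_{2n,k}$. So the first two claims follow from Proposition \ref{prop:retract} and the fact that $\widetilde H_2(M_{5,5})\cong\Z/3$.

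Let $\Lambda\ne0$ be a finite abelian group of odd order. Apply Barmak's theorem to a Moore space, and then subdivide every edge into four. We obtain a bipartite graph $G$ such that $\Lambda$ is a reduced homology group of $\Ind(G)$. The vertices in one part $O$ have valence $2$, and those in the other part have valence at most $3$. There are no isolated vertices, since $\Ind(G)$ is not a cone.

Let $\Delta$ be the simplicial complex of those edge sets of $G$ that omit at least one edge at every vertex. Consider the double complex whose basis is the pairs $(\sigma,I)$, where $\sigma$ is a set of edges and $I$ is a set of vertices all of whose edges lie in $\sigma$. One differential deletes an edge from $\sigma$ and the other adds a vertex to $I$, with the usual signs. Terms violating the condition are dropped.

For fixed $\sigma$, the complex in $I$ is acyclic unless $\sigma\in\Delta$, in which case $I=\emptyset$. For fixed $I$, the complex in $\sigma$ is acyclic unless $I$ meets every edge, that is, unless the complement of $I$ is independent. In that case $\sigma$ consists of all the edges. So the total complex computes both $\widetilde H_*(\Delta)$ and $\widetilde H_*(\Ind(G))$, up to a shift. Hence $\Lambda\cong\widetilde H_j(\Delta)$ for some $j$.

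Now replace each vertex $x\notin O$ by $d(x)-1\le2$ copies, each joined to all the neighbors of $x$, and discard isolated vertices. Call the resulting bipartite graph $B$. The group $\Pi$ that permutes the copies of each vertex is a $2$-group. Forgetting which copy is used gives a simplicial map $M(B)\to\Delta$ that is injective on each simplex. The simplices lying over a given simplex of $\Delta$ form a single $\Pi$-orbit. So the augmented chain complex of $\Delta$ is the complex of $\Pi$-coinvariants of that of $M(B)$, and it is a direct summand once $2$ is inverted. Since $\Lambda$ has odd order, it is a summand of $\widetilde H_j(M(B))$. Proposition \ref{prop:retract} completes the proof.
\end{proof}

\subsection{Particles on Internal Edges}

Let $\Theta$ be the graph with two vertices joined by three edges. A cycle in which some particle stays still, anywhere in $\Theta$, misses a point of $\Theta$ near that particle. The next proposition therefore shows that no way of adding stationary particles generates $H_2(F_\bullet(\Theta))$ from finitely many classes. The cause is the unbounded supply of relations in $\cH(\Gamma_3)$.

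\begin{prop}\label{prop:theta}
For all large $n$, the group $H_2(F_n(\Theta))$ is not spanned by the images of the groups $H_2(F_n(\Theta-x))$ for $x\in\Theta$.
\end{prop}

\begin{proof}
Up to isotopy, it suffices to let $x$ run over the midpoints of the three edges. Both $\Theta$ and $\Theta-x$ consist of two copies of $\Gamma_3$ joined along $t$ edges, with $t=3$ and $t=2$ respectively. In the spectral sequence \eqref{eq:ss} we have
\[
E^2_{p,0}=\Tor_p^{A^{\otimes t}}(S,S),\qquad
E^2_{1,1}=\Tor_1^{A^{\otimes t}}(\cH(\Gamma_3),S)^{\oplus2}\cong(E^2_{3,0})^{\oplus2},
\]
where the last isomorphism comes from \eqref{eq:star}. In degree $n$ the bottom row is the chain complex of the space $X$ for $B=K_{n,t}$. By \eqref{eq:split}, the rank of $E^2_{p,0}$ is
\[
\sum_j\binom nj\operatorname{rk}\widetilde H_{p-1}(M_{j,t}).
\]

For $t=3$ and $j\ge5$, Theorem \ref{thm:chess} and the Euler characteristic give $\operatorname{rk}\widetilde H_2(M_{j,3})=j^3-6j^2+8j-1$. So $E^\infty_{1,1}=\operatorname{coker}(E^2_{3,0}\to E^2_{1,1})$ has rank at least a positive multiple of $n^32^n$ for large $n$. For $t=2$ we have $E^2_{1,1}=0$, and $E^2_{2,0}$ has rank $O(n^22^n)$.

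The inclusions $\Theta-x\subset\Theta$ respect the filtrations. Modulo the bottom filtration step $E^\infty_{0,2}$, the three images therefore have total rank $O(n^22^n)$, which is too small to span.
\end{proof}

\begin{thebibliography}{ADK22}

\bibitem[An26]{An} B. H. An, \emph{Torsion of every finite order in the homology of graph braid groups}, arXiv:2610.04305.

\bibitem[ADK20]{ADK20} B. H. An, G. C. Drummond-Cole, and B. Knudsen, \emph{Edge stabilization in the homology of graph braid groups}, Geom. Topol. 24 (2020), 421--469.

\bibitem[ADK22]{ADK22} B. H. An, G. C. Drummond-Cole, and B. Knudsen, \emph{Asymptotic homology of graph braid groups}, Geom. Topol. 26 (2022); arXiv:2005.08286.

\bibitem[Bar13]{Bar} J. A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. 241 (2013); arXiv:1007.0418.

\bibitem[BLV\v Z94]{BLVZ} A. Bj\"orner, L. Lov\'asz, S. T. Vre\'cica, and R. T. \v Zivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. 49 (1994), 25--39.

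\bibitem[Bro87]{Bro} K. S. Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem[CL18]{CL} S. Chettih and D. L\"utgehetmann, \emph{The homology of configuration spaces of trees with loops}, Algebr. Geom. Topol. 18 (2018); arXiv:1612.08290.

\bibitem[CEF15]{CEF} T. Church, J. S. Ellenberg, and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

\bibitem[Cso09]{Cso} P. Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. 16(2) (2009), R11.

\bibitem[FH98]{FH} J. Friedman and P. Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. 8 (1998), 193--203.

\bibitem[HKW25]{HKW} L. Hainaut, B. Knudsen, and N. Wawrykow, \emph{Representation asymptotics in the homology of pure graph braid groups}, arXiv:2510.00201.

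\bibitem[Jon10a]{Jon} J. Jonsson, \emph{On the $3$-torsion part of the homology of the chessboard complex}, Ann. Comb. 14 (2010), 487--505; arXiv:1203.5644.

\bibitem[Jon10b]{Jon2} J. Jonsson, \emph{More torsion in the homology of the matching complex}, Experiment. Math. 19 (2010).

\bibitem[Kaw11]{Kaw} K. Kawamura, \emph{Independence complexes and edge covering complexes via Alexander duality}, Electron. J. Combin. 18 (2011).

\bibitem[KP12]{KP} K. H. Ko and H. W. Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. 48 (2012), 915--963.

\bibitem[L\"ut14]{Lut} D. L\"utgehetmann, \emph{Configuration spaces of graphs}, Master's thesis, Freie Universit\"at Berlin, 2014.

\bibitem[SS17]{SS} S. V. Sam and A. Snowden, \emph{Gr\"obner methods for representations of combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203.

\bibitem[SW07]{SW} J. Shareshian and M. L. Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. 212 (2007); arXiv:math/0409054.

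\bibitem[\'Swi01]{Swi} J. \'Swi\k{a}tkowski, \emph{Estimates for homological dimension of configuration spaces of graphs}, Colloq. Math. 89 (2001), 69--79.

\bibitem[Waw24]{Waw} N. Wawrykow, \emph{Homology generators and relations for the ordered configuration space of a star graph}, arXiv:2401.13821.

\end{thebibliography}

\end{document}
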